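\documentclass[12pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm, amsmath, amsfonts, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\1}{\mathbf 1}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Lossless discrete restriction on short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that for every $k\geq 2$ and every $\gamma<1$, the sets $\{n^k: N\leq n\leq N+N^{\gamma}\}$ have $\Lambda(4)$ constant bounded independently of $N$. This is the Cilleruelo--C\'ordoba conjecture for arbitrary powers. For cubes it was known when $\gamma<2/3$, by work of Gabdullin and Konyagin. On the same intervals we prove the $L^6$ Strichartz estimate for the periodic Airy equation with no loss, an estimate which is false for the Schr\"odinger equation. The main ingredients are two exact identities between $p$-adic inner products, one for additive quadruples and one for points of the Segre cubic.
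\end{abstract}
\maketitle

\section{Introduction}
For a finite subset $S$ of an abelian group and an integer $s\geq2$, let
\[
 E_s(S)=\#\{(\xi_1,\ldots,\xi_{2s})\in S^{2s}:
 \xi_1+\dots+\xi_s=\xi_{s+1}+\dots+\xi_{2s}\}.
\]
The diagonal solutions show that $E_s(S)\geq(\#S)^s$. We prove a matching upper bound when $S$ is any set of $k$th powers, or of points on the curve $(n,n^3)$, with $n$ drawn from a short interval.

\begin{theorem}\label{thm:energy}
Let $0<\gamma<1$, let $k,N\geq2$ be integers, and let $A$ be any set of integers in $[N,N+N^\gamma]$. Then
\[
 E_2(\{n^k:n\in A\})\lesssim_k\frac{(\#A)^2}{1-\gamma},
 \qquad
 E_3(\{(n,n^3):n\in A\})\lesssim\frac{(\#A)^3}{1-\gamma}.
\]
\end{theorem}

Here $X\lesssim Y$ means $X\leq CY$ with $C$ absolute, and subscripts list the parameters on which $C$ may depend. We put $\T=\R/\Z$ and $e(t)=\exp(2\pi it)$. The letter $p$ always denotes a prime, and $v_p$ is the $p$-adic valuation.

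Theorem~\ref{thm:energy} is the case $a_n=\1_A(n)$ of the following exponential sum estimates.

\begin{theorem}\label{thm:weighted}
Let $\gamma$, $k$ and $N$ be as in Theorem~\ref{thm:energy}. For all complex numbers $a_n$,
\begin{align}
 \int_{\T}\Big|\sum_{N\leq n\leq N+N^\gamma}a_ne(n^kt)\Big|^4\,dt
 &\lesssim_k\frac1{1-\gamma}\Big(\sum_n|a_n|^2\Big)^2,\label{eq:powers}\\
 \int_{\T^2}\Big|\sum_{N\leq n\leq N+N^\gamma}a_ne(nx+n^3t)\Big|^6\,dx\,dt
 &\lesssim\frac1{1-\gamma}\Big(\sum_n|a_n|^2\Big)^3.\label{eq:airy}
\end{align}
\end{theorem}

With an extra factor $N^\varepsilon$, both estimates follow from the divisor bound. The problem is to remove this factor.

The study of \eqref{eq:powers} goes back to Rudin's question \cite{Rudin} of whether the squares form a $\Lambda(r)$ set for $r<4$; see \cite{CG} for a survey. Cilleruelo and C\'ordoba \cite{CC} conjectured that the squares of the integers in $[N,N+N^\gamma]$ have bounded $\Lambda(4)$ constant for each $\gamma<1$. Gabdullin \cite{Gabdullin} proved this for $\gamma<(\sqrt5-1)/2$. Gabdullin and Konyagin \cite{GK} took up the same problem for cubes and reached $\gamma<2/3$. There has recently been rapid progress for squares. Lewko \cite{Lewko} bounded the $\Lambda(4)$ constant of the first $N$ squares by a power of $\log N$, and Demeter \cite{Demeter} showed that its order is $(\log N)^{1/4}$, matching the lower bound in \cite{Bourgain89}. See also \cite{Fourth}. We claim no novelty for \eqref{eq:powers} when $k=2$, or therefore when $k$ is even. To our knowledge the full range $\gamma<1$ was not known for any odd $k$.

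The left side of \eqref{eq:airy} is a Strichartz norm for the Airy equation on the circle. Bourgain \cite{Bourgain93b} proved the $L^6$ estimate for frequencies $|n|\leq N$ with a loss of $N^\varepsilon$, and conjectured that there is no loss in $L^r$ for any $r<8$. For work on higher moments, see \cite{HW,LaiWu}. When all $a_n$ are equal, Vaughan and Wooley \cite{VW} showed that the diagonal solutions dominate the sixth moment over $[1,N]$. Estimate \eqref{eq:airy} confirms the case $r=6$ of Bourgain's conjecture for arbitrary coefficients on every short interval. It is elementary for $\gamma<1/3$, where only diagonal solutions occur.

Curvature alone cannot give \eqref{eq:airy}. For the parabola $(n,n^2)$, the best constant in the corresponding inequality on any interval of length $H\geq2$ is comparable to $\log H$. The lower bound is due to Bourgain \cite{Bourgain93a} and the upper bound is proved in \cite{DFGGL}. After an affine change of variables, the arc in \eqref{eq:airy} is an $O(N^{\gamma-1})$ perturbation of a unit arc of the parabola. Theorem~\ref{thm:weighted} shows that a perturbation of this size already removes the logarithm.

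\subsection{Statement of the main estimates}
We deduce Theorem~\ref{thm:weighted} from two inequalities with explicit constants. The first is uniform in $k$.

\begin{theorem}\label{thm:main4}
Let $k\geq2$ and $1\leq L<M$. If every frequency of a trigonometric polynomial $f$ is a $k$th power in $[M,M+L]$, then
\[
 \|f\|_{L^4(\T)}^4\leq\Big(2+\frac{\log L}{\log(M/L)}\Big)\|f\|_{L^2(\T)}^4.
\]
\end{theorem}

\begin{theorem}\label{thm:main6}
Let $1\leq H\leq N$ and $F(x,t)=\sum_{N\leq n\leq N+H}a_ne(nx+n^3t)$. Then
\[
 \|F\|_{L^6(\T^2)}^6\leq\Big(6+\frac{12\log(2N)}{\log(2N/H)}\Big)\|F\|_{L^2(\T^2)}^6.
\]
\end{theorem}

Taking $H=N^\gamma$ in Theorem~\ref{thm:main6} gives \eqref{eq:airy}. For \eqref{eq:powers}, put $L=N^{k-1+\gamma}$. The frequencies are covered by $2^k$ intervals $[M,M+L]$ with $M\geq N^k$, and for each of them $\log L/\log(M/L)\leq k/(1-\gamma)$. Now apply Theorem~\ref{thm:main4} and the triangle inequality. In Section~\ref{sec:AP} we show that a congruence condition to a large modulus can take the place of a short interval.

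Theorem~\ref{thm:main4} also says something about long intervals. Apply it to the two halves of each dyadic block of frequencies and sum the blocks with the Littlewood--Paley inequality. This gives
\begin{equation}\label{eq:long}
 \Big\|\sum_{n=1}^Na_ne(n^kt)\Big\|_{L^4(\T)}\lesssim(k\log N)^{1/4}\Big(\sum_{n=1}^N|a_n|^2\Big)^{1/2},
\end{equation}
which extends the upper bound of \cite{Demeter} to all powers. For $k\geq3$ the logarithm in \eqref{eq:long} is presumably unnecessary, as is the logarithm in Theorem~\ref{thm:main6} when $H=N$. We do not settle these two endpoint questions.

\subsection{Sketch of proof}
Each moment is a weighted count of solutions to a Diophantine system, and we may assume that the weights are nonnegative. We compare the nontrivial solutions directly with the trivial ones.

\subsubsection{A positive form}
A solution can be viewed as a pair $(r,r')$ of representations of one frequency. Let $\mathcal R$ be a finite set of representations, let $\sigma(r)$ be the frequency represented by $r$, and let $b_r\geq0$ be its weight. Suppose that to each $r$ and $p$ we attach a vector $\Psi_p(r)$ in a real Hilbert space, equal to zero for all but finitely many $p$. Put
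\begin{equation}\label{eq:K}
 K(r,r')=\sum_p\langle\Psi_p(r),\Psi_p(r')\rangle\log p.
\end{equation}
Then
\begin{equation}\label{eq:positive}
 \sum_{\sigma(r)=\sigma(r')}b_rb_{r'}K(r,r')
 =\sum_m\sum_p\Big\|\sum_{\sigma(r)=m}b_r\Psi_p(r)\Big\|^2\log p\geq0.
\end{equation}
The trivial solutions will contribute $O(\log N)$ to the left side. If $K$ is at most $-c\log N$ on average over the nontrivial solutions, then their total weight must be bounded.

\subsubsection{Summing over splittings}
We cannot control a single value of $K$, because it depends on greatest common divisors. However, one solution can be split into two representations in several ways. The equation $x^k-y^k=z^k-w^k$ can also be written $x^k-z^k=y^k-w^k$, and for the sixth moment we use nine splittings. We choose $\Psi_p$ so that the sum of the inner products over these splittings is governed by the valuations of a few explicit rational numbers. The sum over $p$ then depends only on the sizes of those numbers, and on a short interval it is very negative.

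\subsection{Comparison with \cite{Demeter}}
Averaging common divisors over pairs of factorizations of one integer is a classical device; see \cite{Lenstra,CC}. The idea of bounding a moment by giving each solution a logarithmic weight, which records how far its two factorizations agree, is due to Demeter \cite{Demeter}. He applies it to $x^2-y^2=(x-y)(x+y)$, where a prime chooses between two factors.

For general $k$ we record which $k$th root of unity $x/y$ is congruent to, and Lemma~\ref{lem:cross} links the two splittings. For the sixth moment there are three factors and nine splittings. Proposition~\ref{prop:local} supplies the identity that links them. It has to be exact at every prime, including the primes that divide several factors at once, since an error as large as a small multiple of $\log N$ would spoil the argument for $\gamma$ near $1$. The proofs below do not use any result of \cite{Demeter}.

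\section{Valuations of additive quadruples}

For a rational number $\rho\neq0,1$, define
\[
 \nu_p(\rho)=\max\{v_p(\rho-1),0\}.
\]
If $\rho=g/h$ in lowest terms, then $\nu_p(\rho)=v_p(g-h)$. Hence $\nu_p(1/\rho)=\nu_p(\rho)$, the number $\nu_p(\rho)$ vanishes unless $\rho$ is a $p$-adic unit, and
\begin{equation}\label{eq:nusum}
 \sum_p\nu_p(\rho)\log p=\log|g-h|.
\end{equation}

\begin{lemma}\label{lem:cross}
Let $X,Y,Z,W$ be positive integers with $X+W=Y+Z$, $X\neq Y$ and $X\neq Z$. Then
\begin{equation}\label{eq:det}
 XW-YZ=-(X-Y)(X-Z),
\end{equation}
and for every $p$,
\begin{equation}\label{eq:cross}
 \nu_p\Big(\frac{XW}{YZ}\Big)
 =\min\Big\{\nu_p\Big(\frac XY\Big),\nu_p\Big(\frac ZW\Big)\Big\}
 +\min\Big\{\nu_p\Big(\frac XZ\Big),\nu_p\Big(\frac YW\Big)\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Substituting $W=Y+Z-X$ gives \eqref{eq:det}. Write $v=v_p$. In each minimum in \eqref{eq:cross}, the quotient of the two fractions is $XW/YZ$. If this number is not a $p$-adic unit, both sides therefore vanish. So assume that
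\[
 v(X)+v(W)=v(Y)+v(Z).
\]
The hypotheses and \eqref{eq:cross} are preserved when we exchange the rows of
$\left(\begin{smallmatrix}X&Y\\Z&W\end{smallmatrix}\right)$, exchange its columns, transpose it, or divide it by a common factor of its entries. We may thus assume that $v(X)=0$, so that $v(W)=v(Y)+v(Z)$.

If $v(W)=0$, all four entries are units. Since $Z-W=X-Y$ and $Y-W=X-Z$, both sides of \eqref{eq:cross} equal $v(X-Y)+v(X-Z)$.

If $v(W)>0$, then $Y+Z=X+W$ is a unit, so one of $Y,Z$ is a unit. After transposing we have $v(Y)=0$ and $v(Z)=v(W)>0$. The second minimum is then zero and $X-Z$ is a unit. By \eqref{eq:det}, the left side of \eqref{eq:cross} is
\[
 \max\{v(X-Y)-v(W),0\}=\nu_p(Z/W).
\]
This is at most $v(X-Y)=\nu_p(X/Y)$, so it equals the first minimum.
\end{proof}

Put $p^*=p$ for odd $p$, and $2^*=4$. We will also use the standard lifting of the exponent formula: if $\rho\neq1$ is a positive rational $p$-adic unit and $\rho\equiv1\pmod{p^*}$, then
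\begin{equation}\label{eq:LTE}
 \nu_p(\rho^k)=\nu_p(\rho)+v_p(k).
\end{equation}

\section{The fourth moment estimate}\label{sec:four}

In this section we prove Theorem~\ref{thm:main4}. The variables $x,y,z,w$ range over the positive integers whose $k$th powers lie in $[M,M+L]$. A solution of
\begin{equation}\label{eq:quadruple}
 x^k-y^k=z^k-w^k
\end{equation}
is called trivial if $x=y$ or $x=z$. Let $\mathcal R$ be the set of pairs $(x,y)$ with $x\neq y$, and let $\sigma(x,y)=x^k-y^k$.

\subsection{The vectors attached to a pair}
For odd $p$, let $\Omega_p$ be the set of $k$th roots of unity modulo $p$. Let $\Omega_2$ consist of the two odd classes modulo $4$. In all cases $\#\Omega_p\leq k$, so there are vectors $u_\omega\in\R^k$, $\omega\in\Omega_p$, such that
\[
 \langle u_\omega,u_{\omega'}\rangle=\1_{\omega=\omega'}-\frac1k.
\]
Indeed, we can subtract $(1/k,\dots,1/k)$ from distinct standard basis vectors.

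Given $(x,y)\in\mathcal R$, let $\ell=\nu_p(x^k/y^k)$. If $\ell=0$, set $\Psi_p(x,y)=0$. Otherwise $x/y$ is a $p$-adic unit whose class $\omega$ modulo $p^*$ lies in $\Omega_p$, and we set
\[
 \Psi_p(x,y)=\1_{[0,\ell]}\,u_\omega\in L^2([0,\infty);\R^k).
\]
Define $K$ by \eqref{eq:K}.

\begin{proposition}\label{prop:four}
Let $\theta=1-1/k$.
\begin{enumerate}[(a)]
\item For $r\in\mathcal R$ we have $K(r,r)\leq\theta\log L$.
\item For every nontrivial solution of \eqref{eq:quadruple},
\[
 K((x,y),(z,w))+K((x,z),(y,w))\leq-2\theta\log(M/L).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For $r=(x,y)$, \eqref{eq:nusum} gives
\[
 K(r,r)=\theta\sum_p\nu_p(x^k/y^k)\log p\leq\theta\log|x^k-y^k|\leq\theta\log L.
\]

For (b), write $X,Y,Z,W$ for the $k$th powers of $x,y,z,w$, and put $\rho=xw/yz$. By \eqref{eq:det}, $\rho\neq1$. Let $\delta_p=1$ if $\rho$ is a $p$-adic unit congruent to $1$ modulo $p^*$, and let $\delta_p=0$ otherwise. Since $\rho=(x/y)/(z/w)=(x/z)/(y/w)$, we have
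\begin{align*}
 \langle\Psi_p(x,y),\Psi_p(z,w)\rangle&=(\delta_p-1/k)\min\{\nu_p(X/Y),\nu_p(Z/W)\},\\
 \langle\Psi_p(x,z),\Psi_p(y,w)\rangle&=(\delta_p-1/k)\min\{\nu_p(X/Z),\nu_p(Y/W)\}.
\end{align*}
By Lemma~\ref{lem:cross}, the left side of (b) is therefore
\[
 \Sigma=\sum_p(\delta_p-1/k)\,\nu_p(\rho^k)\log p.
\]
This expression does not change if we invert $\rho$. Do so if necessary, so that $\rho=g/h>1$ in lowest terms. By \eqref{eq:LTE}, $\delta_p\nu_p(\rho^k)\leq\nu_p(\rho)+v_p(k)$ for all $p$. Hence \eqref{eq:nusum} gives
\[
 \Sigma\leq\log(k(g-h))-\frac1k\log(g^k-h^k)
 =\log(k(\rho-1))-\frac1k\log(\rho^k-1).
\]
As $k(\rho-1)\leq\rho^k-1$, we get $\Sigma\leq\theta\log(\rho^k-1)$. Finally, by \eqref{eq:det},
\[
 \rho^k-1=\frac{|X-Y|\,|X-Z|}{\min\{XW,YZ\}}\leq\frac{L^2}{M^2}.\qedhere
\]
\end{proof}

\subsection{Summing over solutions}
Write $f(t)=\sum_xa_xe(x^kt)$. Replacing $a_x$ by $|a_x|$ does not decrease $\|f\|_4$, so we may assume that $a_x\geq0$ and $\sum_xa_x^2=1$. Let $D$ be the sum of $a_xa_ya_za_w$ over the nontrivial solutions of \eqref{eq:quadruple}. The trivial solutions have total weight at most $2$, so
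\[
 \|f\|_4^4\leq2+D.
\]

Apply \eqref{eq:positive} with $b_{(x,y)}=a_xa_y$. The terms with $r=r'$ contribute at most $\theta\log L$, by Proposition~\ref{prop:four}(a). The remaining terms are exactly the nontrivial solutions. Exchanging $y$ and $z$ permutes these solutions and preserves their weights. By Proposition~\ref{prop:four}(b), they contribute at most $-\theta D\log(M/L)$. Thus
\[
 0\leq\theta\log L-\theta D\log(M/L),
\]
and Theorem~\ref{thm:main4} follows. \qed

\section{Valuations on the Segre cubic}

The sixth moment counts integer points on the Segre cubic
\begin{equation}\label{eq:segre}
 n_1+\dots+n_6=0,\qquad n_1^3+\dots+n_6^3=0.
\end{equation}
Put $s_{ij}=n_i+n_j$, and regard $ij$ as an edge of the complete graph on six vertices. If $\{i,j,k,l,m,n\}=\{1,\dots,6\}$, then
\begin{align}
 s_{ij}+s_{kl}+s_{mn}&=0,\label{eq:R1}\\
 s_{ij}+s_{kl}&=s_{ik}+s_{jl},\label{eq:R2}\\
 s_{ij}s_{ik}s_{jk}&=-s_{lm}s_{ln}s_{mn}.\label{eq:R3}
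\end{align}
The last relation follows from $(a+b+c)^3-a^3-b^3-c^3=3(a+b)(a+c)(b+c)$.

We need to know which patterns the fifteen valuations $v_p(s_{ij})$ can form. We identify a graph with the indicator function of its edge set, and define
\[
 \pi_1=\{12,34,56\},\qquad\pi_2=\{12,36,45\},\qquad\pi_3=\{12,35,46\}.
\]
Let $\beta$ be the complete bipartite graph joining the odd labels to the even labels. It contains $\pi_1$ and $\pi_2$. The next lemma is a form of the known description of the tropical Segre cubic (see \cite{RSS}). We give a direct proof that works at every prime.

\begin{lemma}\label{lem:segre}
Suppose that integers $n_1,\dots,n_6$ satisfy \eqref{eq:segre} and that no $s_{ij}$ is zero. Fix $p$, and let
$w_{ij}=v_p(s_{ij})-\min_{kl}v_p(s_{kl})$.
After relabeling the vertices, we have either
\begin{equation}\label{eq:form1}
 w=d_1\pi_1+d_2\pi_2+d_3\pi_3
\end{equation}
or
\begin{equation}\label{eq:form2}
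 w=d_0\beta+d_1\pi_1+d_2\pi_2,
\end{equation}
with nonnegative coefficients $d_i$.
\end{lemma}

\begin{proof}
Divide all the $s_{ij}$ by the largest power of $p$ that they share. This preserves \eqref{eq:R1}--\eqref{eq:R3}, and now $w_{ij}=v_p(s_{ij})$. Relabel so that $w_{12}$ is maximal. Among three numbers with sum zero, the least valuation occurs at least twice. So \eqref{eq:R1} gives
\begin{equation}\label{eq:opposite}
 w_{34}=w_{56}=:g_1,\qquad w_{36}=w_{45}=:g_2,\qquad w_{35}=w_{46}=:g_3.
\end{equation}
Each triangle in $\{3,4,5,6\}$ has one edge from each of these three pairs. By \eqref{eq:R3},
\begin{equation}\label{eq:triangle}
 w_{12}+w_{1j}+w_{2j}=g_1+g_2+g_3\qquad(3\leq j\leq6).
\end{equation}
In particular $d_0:=w_{1j}+w_{2j}$ does not depend on $j$. If $d_0=0$, then \eqref{eq:form1} holds with $d_i=g_i$.

Suppose that $d_0>0$. Then $w_{12}>0$ by maximality. By \eqref{eq:R2}, the difference $s_{1j}-s_{2j}$ does not depend on $j$, and
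\begin{equation}\label{eq:sjk}
 s_{jk}=s_{1j}+s_{2k}-s_{12}\qquad\text{for distinct }j,k\geq3.
\end{equation}
If $p$ divided $s_{1j}-s_{2j}$, it would divide both $s_{1j}$ and $s_{2j}$ for every $j\geq3$. By \eqref{eq:sjk} it would then divide all fifteen numbers, contrary to our normalization. So for each $j\geq 3$, one of $w_{1j},w_{2j}$ equals $d_0$ and the other is zero. In particular $w_{12}\geq d_0$.

Divide $\{3,4,5,6\}$ into two classes according to which of $w_{1j},w_{2j}$ is nonzero. By \eqref{eq:sjk}, $w_{jk}=0$ if $j,k$ are in the same class, and $w_{jk}\geq d_0$ otherwise. The class sizes cannot be $4$ and $0$, since $g_1+g_2+g_3>0$ by \eqref{eq:triangle}. They cannot be $3$ and $1$, by \eqref{eq:opposite}. We may therefore relabel so that
\[
 w_{14}=w_{16}=w_{23}=w_{25}=d_0.
\]
Then $g_3=0$, and $d_i:=g_i-d_0\geq0$ for $i=1,2$. By \eqref{eq:triangle}, $w_{12}=d_0+d_1+d_2$. This is \eqref{eq:form2}.
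\end{proof}

\section{The sixth moment estimate}\label{sec:six}

We now prove Theorem~\ref{thm:main6}. All variables in this section are integers in $[N,N+H]$, and the system to be counted is
\begin{equation}\label{eq:system}
 x_1+x_2+x_3=y_1+y_2+y_3,\qquad x_1^3+x_2^3+x_3^3=y_1^3+y_2^3+y_3^3.
\end{equation}
A solution is trivial if the $y_j$ are a permutation of the $x_i$. An unordered pair of positive numbers is determined by its sum and its sum of cubes, so a nontrivial solution has $x_i\neq y_j$ for all $i,j$. Lemma~\ref{lem:segre} then applies to $(x_1,x_2,x_3,-y_1,-y_2,-y_3)$.

We name the six vertices after the six variables. The six edges $x_ix_j$ and $y_iy_j$ are called \emph{long}, and the nine edges $x_iy_j$ are called \emph{short}. The number $s_\epsilon$ attached to an edge $\epsilon$ satisfies
\begin{equation}\label{eq:sizes}
 |s_\epsilon|\geq2N\quad\text{if $\epsilon$ is long},\qquad
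 |s_\epsilon|\leq H\quad\text{if $\epsilon$ is short}.
\end{equation}
For $1\leq i,j\leq3$, exchanging $x_i$ with $y_j$ splits the vertices into the two triangles
\[
 T_{ij}=(\{x_1,x_2,x_3\}\setminus\{x_i\})\cup\{y_j\},\qquad
 T'_{ij}=(\{y_1,y_2,y_3\}\setminus\{y_j\})\cup\{x_i\}.
\]
Each of them has one long edge and two short edges.

\subsection{The vectors attached to a triangle}
For real numbers $a,b,c$, put
\[
 \mu=\min\{a,b,c\},\qquad\ell=a+b+c-3\mu,\qquad\xi=a-b-c+\mu,
\]
and note that $|\xi|\leq\ell$. Define
\begin{equation}\label{eq:Psi}
 \Psi[a,b,c]=\tfrac12\1_{[0,\ell]}+\tfrac32\sgn(\xi)\1_{[0,|\xi|]}\in L^2([0,\infty)).
\end{equation}
This function is symmetric in $b$ and $c$, and it does not change when the same constant is added to $a,b,c$. It is supported in $[0,\ell]$, is bounded by $2$ in absolute value, and satisfies
\begin{equation}\label{eq:mean}
 \int\Psi[a,b,c]=2a-b-c.
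\end{equation}
For $a,b,c\geq0$ we have the special values
\begin{equation}\label{eq:special}
 \Psi[a,0,0]=2\cdot\1_{[0,a]},\qquad
 \Psi[0,b,c]=-\1_{[0,b+c]},\qquad
 \Psi[1,1,0]=\tfrac12\1_{[0,2]}.
\end{equation}

Let $w$ be a real weight function on the edges, and let $T$ be one of the triangles $T_{ij},T'_{ij}$. We write $\Psi^w(T)=\Psi[a,b,c]$, where $a$ is the weight of the long edge of $T$ and $b,c$ are the weights of its short edges.

\subsection{The local identity}

\begin{proposition}\label{prop:local}
For a nontrivial solution of \eqref{eq:system} and a prime $p$, let $w_\epsilon=v_p(s_\epsilon)$. Then
\begin{equation}\label{eq:local}
 \sum_{i,j=1}^3\langle\Psi^w(T_{ij}),\Psi^w(T'_{ij})\rangle
 =2\sum_{\epsilon\text{ short}}w_\epsilon-3\sum_{\epsilon\text{ long}}w_\epsilon.
\end{equation}
\end{proposition}

The inner products in \eqref{eq:local} are not linear in $w$. We first show that they become linear on each of the cones in Lemma~\ref{lem:segre}.

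\begin{lemma}\label{lem:linear}
Label the vertices by $1,\dots,6$ in any order, and let $\{T,T'\}$ be one of the nine splittings. If $w$ is given by \eqref{eq:form1}, then $\langle\Psi^w(T),\Psi^w(T')\rangle$ is a linear function of $(d_1,d_2,d_3)\in[0,\infty)^3$. The same holds for \eqref{eq:form2} and $(d_0,d_1,d_2)$.
\end{lemma}

\begin{proof}
Name the triangles so that $T$ contains the vertex $1$. Each of the graphs $\pi_1,\pi_2,\pi_3,\beta$ has as many edges inside $T$ as inside $T'$. So $T$ and $T'$ have the same total weight, which we call $\lambda$.

Suppose that $w$ has the form \eqref{eq:form1}. Exactly one edge of $T$ lies in $\pi_1\cup\pi_2\cup\pi_3$. By \eqref{eq:special}, $\Psi^w(T)=\psi\1_{[0,\lambda]}$, where $\psi=2$ if that edge is long and $\psi=-1$ if it is short. Since $\Psi^w(T')$ is supported in $[0,\lambda]$, the inner product is $\psi\int\Psi^w(T')$. This is linear by \eqref{eq:mean}.

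Suppose that $w$ has the form \eqref{eq:form2}. Every triangle has an edge outside $\beta$, and such an edge has weight zero. So $\mu=0$ and $\ell=\lambda$ for both triangles, and the corresponding numbers $\xi,\xi'$ are linear in $(d_0,d_1,d_2)$. From \eqref{eq:Psi},
\[
 \langle\Psi^w(T),\Psi^w(T')\rangle
 =\tfrac14\lambda+\tfrac34(\xi+\xi')+\tfrac94\sgn(\xi\xi')\min\{|\xi|,|\xi'|\}.
\]
It is enough to show that one of $\xi,\xi'$ never changes sign on $[0,\infty)^3$ and is always at least as large as the other in absolute value. The last term is then a fixed multiple of the other.

If the long edge of $T$ is not in $\beta$, then $\xi=-\lambda$, which has this property. The same applies to $T'$. Otherwise each triangle has exactly two edges in $\beta$, one of them long, and $\xi$ or $\xi'$ is the difference of their weights. There are two cases, and in both the signs depend only on the labeling.
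\begin{enumerate}[(a)]
\item If $2\in T$, the two weights are $d_0+d_1+d_2$ and $d_0$ in $T$, and they are $d_0+d_1$ and $d_0+d_2$ in $T'$. Thus $\xi=\pm(d_1+d_2)$ and $\xi'=\pm(d_1-d_2)$.
\item If $2\in T'$, the edges $T\setminus\{1\}$ and $T'\setminus\{2\}$ lie in the same matching $\pi_m$. For $m=1,2$, both triangles have weights $d_0+d_m$ and $d_0$, so $\xi=\pm d_m$ and $\xi'=\pm d_m$. For $m=3$, both have weights $d_0$ and $d_0$, so $\xi=\xi'=0$.
\end{enumerate}
In each case $\xi$ has the required property.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
There are nine short edges and six long ones, so neither side of \eqref{eq:local} changes when a constant is added to $w$. By Lemmas~\ref{lem:segre} and~\ref{lem:linear}, it suffices to check \eqref{eq:local} when $w$ is a perfect matching or a complete bipartite graph with parts of size three. Up to permuting the $x_i$ and permuting the $y_j$, there are four such graphs. We evaluate the nine terms using \eqref{eq:special}.

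\begin{enumerate}[(a)]
\item Let $w=\{x_1y_1,x_2y_2,x_3y_3\}$. The terms with $i=j$ vanish. When $i\neq j$, each triangle contains one short edge of $w$ and the term is $1$. The left side is $6$, and the right side is $2\cdot3=6$.

\item Let $w=\{x_1x_2,y_1y_2,x_3y_3\}$. For $i=j=3$, each triangle contains a long edge of $w$ and the term is $4$. When exactly one of $i,j$ is $3$, one triangle contains a long edge of $w$ and the other a short one, giving four terms equal to $-2$. The other terms vanish. The left side is $-4$, and the right side is $2\cdot1-3\cdot2=-4$.

\item Let $w$ join $\{x_1,x_2,x_3\}$ to $\{y_1,y_2,y_3\}$. Every triangle gives $\Psi[0,1,1]=-\1_{[0,2]}$, so every term is $2$. Both sides equal $18$.

\item Let $w$ join $\{x_1,x_2,y_3\}$ to $\{y_1,y_2,x_3\}$. The term $i=j=3$ vanishes. When exactly one of $i,j$ is $3$, the triangles give $\Psi[0,1,1]$ and $\Psi[1,1,0]$, so there are four terms equal to $-1$. When $i,j\leq2$, both triangles give $\Psi[1,1,0]$, so there are four terms equal to $1/2$. The left side is $-2$. The graph has five short edges and four long ones, so the right side is $2\cdot5-3\cdot4=-2$.\qedhere
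\end{enumerate}
\end{proof}

\subsection{Summing over solutions}
As before, we may assume that $a_n\geq0$ and $\sum_na_n^2=1$. Let $D$ be the sum of $\prod_{i=1}^3a_{x_i}a_{y_i}$ over the nontrivial solutions of \eqref{eq:system}. Then
\[
 \|F\|_6^6\leq6+D.
\]
Let $\mathcal R$ be the set of triples $r=(x,x',y)$ with $y\notin\{x,x'\}$. Put
\begin{gather*}
 \sigma(r)=(x+x'-y,\ x^3+x'^3-y^3),\qquad b_r=a_xa_{x'}a_y,\\
 \Psi_p(r)=\Psi[v_p(x+x'),v_p(x-y),v_p(x'-y)],
\end{gather*}
and define $K$ by \eqref{eq:K}. Write $r=(x_1,x_2,y_3)$ and $r'=(y_1,y_2,x_3)$. The condition $\sigma(r)=\sigma(r')$ is then \eqref{eq:system}. So the sum in \eqref{eq:positive} runs over the solutions with $y_3\notin\{x_1,x_2\}$ and $x_3\notin\{y_1,y_2\}$. These include all the nontrivial solutions.

A trivial solution in this sum has $x_3=y_3$ and $\{y_1,y_2\}=\{x_1,x_2\}$. Such solutions have total weight at most $2$, and they satisfy $\Psi_p(r')=\Psi_p(r)$. Since $\|\Psi[a,b,c]\|^2\leq4\ell$ and $H\leq N$, for each of them
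\[
 K(r,r')\leq4\log|(x_1+x_2)(x_1-y_3)(x_2-y_3)|\leq12\log(2N).
\]
The trivial solutions thus contribute at most $24\log(2N)$.

For a nontrivial solution, let $K_{ij}$ be the sum over $p$ of $\log p$ times the $(i,j)$ term on the left side of \eqref{eq:local}. Then $K(r,r')=K_{33}$. By Proposition~\ref{prop:local} and \eqref{eq:sizes},
\[
 \sum_{i,j=1}^3K_{ij}
 =2\sum_{\epsilon\text{ short}}\log|s_\epsilon|-3\sum_{\epsilon\text{ long}}\log|s_\epsilon|
 \leq-18\log(2N/H).
\]
Permuting the $x_i$ and the $y_j$ preserves the set of nontrivial solutions and their weights. Hence the weighted sum of $K_{ij}$ over this set is the same for all nine pairs $(i,j)$. The nontrivial solutions therefore contribute at most $-2D\log(2N/H)$ to \eqref{eq:positive}. We conclude that
\[
 0\leq24\log(2N)-2D\log(2N/H),
\]
which proves Theorem~\ref{thm:main6}. \qed

\section{Arithmetic progressions}\label{sec:AP}

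So far the gain has come from the integers $n$ being close together in $\R$. Closeness at finite primes has the same effect.

\begin{proposition}
Let $q$ be an odd positive integer, and suppose that all $n$ with $a_n\neq0$ lie in one residue class modulo $q$ that is coprime to $q$. Then $\log(M/L)$ may be replaced by $\log(qM/L)$ in Theorem~\ref{thm:main4}, and $\log(2N/H)$ may be replaced by $\log(2qN/H)$ in Theorem~\ref{thm:main6}.
\end{proposition}

\begin{proof}
Restrict all variables to the given class, and let $p\mid q$.

In Section~\ref{sec:four}, every pair has $x/y\equiv1\pmod{p^{v_p(q)}}$. So every $\Psi_p(r)$ equals $u_1$ on $[0,v_p(q)]$. Redefine it to be zero there, for each $p\mid q$. This lowers every value of $K$ by $\theta\log q$, while \eqref{eq:positive} still holds. We obtain $D\log(qM/L)\leq\log L$.

In Section~\ref{sec:six}, $x+x'$ is a $p$-adic unit and $q$ divides both $x-y$ and $x'-y$. By \eqref{eq:special}, every $\Psi_p(r)$ equals $-1$ on $[0,2v_p(q)]$. Redefining it to be zero there lowers every value of $K$ by $2\log q$. We obtain $D\log(2qN/H)\leq12\log(2N)$.
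\end{proof}

\end{document}
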